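\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{sclaim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\genp}[1]{\langle{#1}\rangle_+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Finiteness of automaton semigroups]{A short proof that finiteness of automaton semigroups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gillibert showed that no algorithm decides whether a Mealy automaton generates a finite semigroup. His argument rests on Kari's theorem on deterministic tilings of the plane. We give a short proof that assumes only the undecidability of the halting problem.

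Following Aanderaa and Lewis, we index a computation by the valuations of an integer at two primes. Our automaton slides three sequences of digits past one another. The positions where they disagree form an arithmetic progression, so a few modular counters can test every scale. The theorems of Berger and Kari follow from the proof.
\end{abstract}

\maketitle

\section{Introduction}

The finiteness problem is one of the decision problems on automaton groups and semigroups collected by Grigorchuk, Nekrashevich, and Sushchanski\u{\i} in \cite[Section~7]{GNS}. Criteria that settle many instances can be found in \cite{AKLMP}. Gillibert proved in \cite{G14} that, for semigroups, no algorithm settles all of them. Later Gillibert \cite{G18}, and Bartholdi and Mitrofanov \cite{BM}, proved by direct simulations that the order problem for automaton groups is undecidable. These simulations control the powers of one chosen element, whereas finiteness requires control of all products of states.

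The reduction in \cite{G14} is brief because this difficulty is handled by a theorem of Kari \cite{Kari}, according to which Berger's undecidability theorem for tilings of the plane \cite{Berger} remains true for NW-deterministic tile sets. Kari's proof builds a deterministic version of Robinson's aperiodic tile set \cite{Robinson}, and runs Turing machines inside its hierarchy of squares.

Aanderaa and Lewis \cite{AL} found an arithmetic approach to tiling problems, explained by Jeandel and Vanier in \cite[Section~4]{JV}. It is the closest earlier work to ours, and we take three ideas from it. A finite automaton tests all relative shifts of two sequences; the sequences are built from last nonzero digits in two prime bases; and each integer carries the tile whose coordinates are its two valuations. Greenfeld and Tao \cite{GT} use the same encoding, with large primes, in Sudoku puzzles that test the digits along long arithmetic progressions. The main work in this approach is to prove that the tests force the intended digits at every scale.

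Our contribution is to remove most of that work by using three sequences. For an odd prime $p$, the last nonzero digits of $i$, $i-k$, $i-2k$ fail to be all equal exactly when $i$ is a multiple of the largest power of $p$ dividing $k$ (Lemma~\ref{L:three}). An automaton that skips the positions of agreement therefore reads an exact rescaled copy of the sequences, and the step from one scale to the next is a change of variable (the Claim in Lemma~\ref{L:sound}). To our knowledge this shortcut is new. Sliding and testing are both done directly by a Mealy automaton, so no aperiodic tile set has to be constructed or made deterministic beforehand. The only undecidability result that we assume is Turing's.

\section{Basic concepts}

We put $\N=\set{0,1,2,\dots}$. A \emph{Mealy automaton} $\cA=(A,\Sigma,\delta,\sigma)$ consists of a finite set of states $A$, a finite alphabet $\Sigma$, and maps $\delta\colon A\times\Sigma\to A$ and $\sigma\colon A\times\Sigma\to\Sigma$. Each state $c$ defines a length-preserving map $\sigma_c$ on finite and infinite words by
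\[
\sigma_c(\gamma w)=\sigma(c,\gamma)\,\sigma_{\delta(c,\gamma)}(w)\,,\quad\text{for each letter $\gamma$ and each word $w$.}
\]
For $u=c_1\dots c_n\in A^n$ we put $\sigma_u=\sigma_{c_n}\circ\dots\circ\sigma_{c_1}$. The maps $\sigma_u$, with $u$ nonempty, form the \emph{automaton semigroup} $\genp{\cA}$.

A \emph{tile} is a quadruple of colors, listed in the order north, south, east, west. Let $T$ be a finite set of tiles and let $P\subseteq\Z^2$. A \emph{tiling} of $P$ is a map $P\to T$ under which adjacent tiles have the same color on their common side. Given $t_0\in T$, a tiling is \emph{seeded} if it has $t_0$ at $(0,0)$.

The following classical fact (see \cite{Wang,Buchi}) is a restatement of the halting problem. It is much easier than Berger's theorem, because the seed marks where the computation starts.

\begin{lemma}\label{L:seed}
No algorithm decides, given $T$ and $t_0$, whether $\N^2$ has a seeded tiling.
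\end{lemma}

\begin{proof}
Let $M$ be a deterministic Turing machine that starts in state $s_0$ on the first cell of a one-way tape of blanks $\square$, and never moves off the tape. Take new colors $\#,*,0,1,2$. The tiles are
\[
t_0=(\#,*,1,*),\quad ((s_0,\square),*,2,1),\quad (\square,*,2,2),\quad (\#,\#,0,*);
\]
for each tape symbol $h$ and each state $s$, the tiles
\[
(h,h,0,0),\quad ((s,h),h,0,(s,\rightarrow)),\quad ((s,h),h,(s,\leftarrow),0);
\]
and, for each instruction $(s,h)\mapsto(s',h',\rightarrow)$ or $(s,h)\mapsto(s',h',\leftarrow)$ respectively, the tile
\[
(h',(s,h),(s',\rightarrow),0)\quad\text{or}\quad (h',(s,h),0,(s',\leftarrow)).
\]
The seed forces the bottom row, whose north colors spell $\#$ followed by the initial configuration. Above a row spelling a configuration, another row can be laid if and only if $M$ has a move, and it then spells the next configuration. So a seeded tiling exists if and only if $M$ never halts.
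\end{proof}

From now on $p$ ranges over $\set{3,5}$ and $j$ over $\set{0,1,2}$. Write a nonzero integer as $i=p^mi'$ with $p\nmid i'$, and put $v_p(i)=m$ and $d_p(i)=i'\bmod p$. Put $d_p(0)=0$. Then
\begin{gather}
d_p(pi)=d_p(i)\quad\text{and}\quad d_p(2i)=2d_p(i)\ne d_p(i)\,,\quad\text{for all $i\neq0$,}\label{E:scale}\\
d_p(i)=d_p(i')\quad\text{and}\quad v_p(i)=v_p(i')\,,\quad\text{if $i\equiv i'\not\equiv0\pmod{p^n}$.}\label{E:local}
\end{gather}
In particular $d_p$ and $v_p$ are well defined on nonzero residues modulo $p^2$. Let $D=\Z/15\Z$, and let $d(i)\in D$ be congruent to $d_p(i)$ modulo $p$ for both primes.

A map $x\colon\Z\to D$ is \emph{$p^n$-correct} if $x(i)\equiv d_p(i)\pmod p$ whenever $p^n\nmid i$. This condition is empty for $n=0$ and becomes stronger as $n$ grows. By \eqref{E:local}, it is preserved when $x$ is translated by a multiple of $p^n$.

\section{Mealy automata from seeded tile sets}

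The construction is based on the following observation.

\begin{lemma}\label{L:three}
Let $k\ne0$, let $m=v_p(k)$, and let $x_0,x_1,x_2$ be $p^{m+1}$-correct. For every $i\in\Z$, the elements $x_0(i)$, $x_1(i-k)$, $x_2(i-2k)$ are all congruent modulo $p$ if and only if $p^m\nmid i$.
\end{lemma}

\begin{proof}
If $p^m\nmid i$, the three integers $i-jk$ have the same nonzero residue modulo $p^m$, and \eqref{E:local} applies. If $p^m\mid i$, the three integers $(i-jk)/p^m$ have distinct residues modulo $p$. At least two of these residues are nonzero, and each nonzero one is the residue of the corresponding $x_j(i-jk)$.
\end{proof}

Here is an example with $p=k=3$. The column $i=12$ shows why two sequences would not suffice.
\[
\begin{array}{c|ccccccccc}
i        &7&8&\mathbf{9}&10&11&\mathbf{12}&13&14&\mathbf{15}\\ \hline
d_3(i)   &1&2&\mathbf{1}&1&2&\mathbf{1}&1&2&\mathbf{2}\\
d_3(i-3) &1&2&\mathbf{2}&1&2&\mathbf{1}&1&2&\mathbf{1}\\
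d_3(i-6) &1&2&\mathbf{1}&1&2&\mathbf{2}&1&2&\mathbf{1}
\end{array}
\]

Fix a finite tile set $T$ and a seed $t_0\in T$.

\begin{definition}\label{D:test}
Let $\Gamma=T\times D^3$, and let $\gamma=(t,y_0,y_1,y_2)\in\Gamma$. The letter $\gamma$ is \emph{$p$-visible} if $y_0,y_1,y_2$ are not all congruent modulo $p$. A \emph{$p$-counter} is a pair $(a,b)$ of residues modulo $p^2$, called its \emph{value} and its \emph{offset}. The letter $\gamma$ \emph{fits} this counter if
\[
y_j\equiv d_p(a-jb)\pmod p\,,\quad\text{for each $j$ such that $a-jb\not\equiv0\pmod{p^2}$.}
\]
A \emph{test} $q$ consists of a tiling $\theta$ of $\set{0,1}^2$ and, for each $p$, two $p$-counters, one \emph{fast} and one \emph{slow}. A fast counter \emph{reads} every letter, while the slow $p$-counter reads only the $p$-visible letters. The test $q$ \emph{accepts} $\gamma$ if the following conditions hold.
\begin{itemize}
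\item[(C1)] The letter $\gamma$ fits every counter that reads it.
\item[(C2)] If both fast counters have value $1$, then $t=t_0$.
\item[(C3)] If both slow counters read $\gamma$ and their values $a_3,a_5$ are nonzero, then $t=\theta(v_3(a_3),v_5(a_5))$.
\end{itemize}
The test $q\gamma$ is obtained from $q$ by adding $1$ to the value of each counter that reads~$\gamma$.
\end{definition}

\begin{definition}\label{D:automaton}
Let $Q$ be the finite set of all tests. The Mealy automaton $\cA$ of $(T,t_0)$ has alphabet $\Sigma=\Gamma\sqcup\set{\bot}$ and state set $A=(Q\times\Gamma^2)\sqcup\set{\bot}$. If $c=(q,\gamma'',\gamma')$ and $q$ accepts $\gamma=(t,y_0,y_1,y_2)$, then
\[
\delta(c,\gamma)=(q\gamma,\gamma',\gamma)\quad\text{and}\quad\sigma(c,\gamma)=(t,y_0,y'_1,y''_2)\,,
\]
where $y'_1$ and $y''_2$ are the corresponding entries of $\gamma'$ and $\gamma''$. On every other pair in $A\times\Sigma$, both $\delta$ and $\sigma$ take the value $\bot$.
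\end{definition}

\begin{remark}\label{R:spread}
A state holds a test and the last two letters. One pass of the automaton leaves the tiles in place and moves the $j$th track of digits $j$ places to the right. Once a pass writes $\bot$, it writes $\bot$ at all later positions, and subsequent passes keep these symbols.
\end{remark}

\begin{lemma}\label{L:complete}
If $\N^2$ has a seeded tiling, then $\genp{\cA}$ is infinite.
\end{lemma}

\begin{proof}
Let $\tau$ be a seeded tiling. Put $e(i)=\tau(v_3(i),v_5(i))$ for $i\ne0$, and $e(0)=t_0$. For $k\ge1$ put
\[
g(i,k)=\bigl(e(i),d(i),d(i-k),d(i-2k)\bigr)\quad\text{and}\quad w_k=(g(i,k))_{i\ge1}\,.
\]
Fix $k$ and let $m_p=v_p(k)$. Let $q$ be the test with $\theta(\mu,\nu)=\tau(m_3+\mu,m_5+\nu)$, with fast counters $(1,k)$, and with slow $p$-counter $(1,k/p^{m_p})$. We run it along $w_k$.

The fast counters have value $i$ on reaching position $i$. By Lemma~\ref{L:three}, the slow $p$-counter reads exactly the positions $i=p^{m_p}s$, so it has value $s$ on reaching such a position. There $d_p(i-jk)=d_p(s-jk/p^{m_p})$. Hence (C1) holds for both kinds of counters. Condition (C2) holds because $e(i)=t_0$ when $i$ is prime to $15$, and (C3) holds because $v_p(i)=m_p+v_p(s)$.

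Thus every letter is accepted, and the state $(q,g(-1,k),g(0,k))$ maps $w_k$ to $w_{k+1}$. So the orbit of $w_1$ contains every $w_k$. This orbit is infinite, since the first $3$-visible letter of $w_{3^m}$ is at position $3^m$.
\end{proof}

A \emph{diagram} is a pair of maps $c\colon\Z^2\to A\setminus\set{\bot}$ and $g\colon\Z^2\to\Gamma$ such that, for all $i,k\in\Z$,
\begin{equation}\label{E:diagram}
c(i+1,k)=\delta(c(i,k),g(i,k))\quad\text{and}\quad g(i,k+1)=\sigma(c(i,k),g(i,k))\,.
\end{equation}
We call $i$ the \emph{position} and $k$ the \emph{row}.

\begin{lemma}\label{L:compact}
If $\genp{\cA}$ is infinite, then there is a diagram.
\end{lemma}

\begin{proof}
We use the spreading of $\bot$, as in \cite{G14}. Suppose that, for some $n\ge1$, the word $\sigma_u(w)$ ends with $\bot$ for all $u\in A^n$ and $w\in\Sigma^n$. By Remark~\ref{R:spread}, every product of at least $n$ generators then writes only $\bot$ from position $n$ on, so it is determined by its restriction to $\Sigma^n$. There are finitely many such restrictions and finitely many shorter products, so $\genp{\cA}$ is finite, a contradiction.

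Hence for each $n$ there are $u\in A^n$ and $w\in\Sigma^n$ such that $\sigma_u(w)$ does not end with $\bot$. Then $\bot$ occurs nowhere in the $n$ passes that compute $\sigma_u(w)$. Recording the state and the input letter at position $i$ of pass $k$ gives a solution of \eqref{E:diagram} on an $n\times n$ square. Center these squares at the origin and apply K\H{o}nig's lemma.
\end{proof}

\begin{lemma}\label{L:sound}
If there is a diagram, then $\N^2$ has a seeded tiling.
\end{lemma}

\begin{proof}
In a diagram, the letters held by $c(i,k)$ are $g(i-2,k)$ and $g(i-1,k)$. By the definition of $\sigma$, there are therefore maps $e\colon\Z\to T$ and $x_j\colon\Z\to D$ such that
\[
g(i,k)=\bigl(e(i),x_0(i),x_1(i-k),x_2(i-2k)\bigr)\,,\quad\text{for all $i,k\in\Z$.}
\]
Call the diagram \emph{$p^n$-correct} if $x_0,x_1,x_2$ are. Substituting $(i+\alpha,k+\beta)$ for $(i,k)$ gives another diagram, the \emph{translate} by $(\alpha,\beta)$, in which $x_j(i)$ is replaced by $x_j(i+\alpha-j\beta)$.

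Say that a $p$-counter has \emph{step} $p^m$ in row $k$ if, in that row, it reads exactly the positions divisible by $p^m$. In that case there are integers $a,b$ such that the counter equals $(s+a,b)$ on reaching position $p^ms$, for all $s\in\Z$. So (C1) gives
\begin{equation}\label{E:fit}
x_j(p^ms-jk)\equiv d_p(s+a-jb)\pmod p\,,\quad\text{whenever $p^2\nmid s+a-jb$.}
\end{equation}
Fast counters have step $1$. By Lemma~\ref{L:three}, if $v_p(k)=m$ and the diagram is $p^{m+1}$-correct, then the slow $p$-counter has step $p^m$ in row $k$.

\begin{sclaim}
For each $p$ and each $m\in\N$, every diagram has a $p^{m+2}$-correct translate.
\end{sclaim}

\begin{proof}[Proof of Claim]
We argue by induction on $m$. If $m=0$, consider the fast $p$-counter. If $m\ge1$, pass to a $p^{m+1}$-correct translate and consider the slow $p$-counter. In both cases the diagram is $p^m$-correct, and the counter has step $p^m$ in row $k=p^m$. With $r=s+a-jb$, $\alpha=-p^ma$, and $\beta=p^m(1-b)$, the relation \eqref{E:fit} becomes
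\[
x_j(p^mr+\alpha-j\beta)\equiv d_p(r)=d_p(p^mr)\pmod p\,,\quad\text{whenever $p^2\nmid r$.}
\]
So the translate by $(\alpha,\beta)$ has the required digits at the multiples of $p^m$ that are not multiples of $p^{m+2}$. It is also $p^m$-correct, because $p^m$ divides $\alpha$ and $\beta$. Hence it is $p^{m+2}$-correct.
\end{proof}

Fix $n\ge1$. Whether the translate by $(\alpha,\beta)$ is $p^{n+2}$-correct depends only on $(\alpha,\beta)$ modulo $p^{n+2}$. By the Claim and the Chinese remainder theorem, we may assume that the diagram is $p^{n+2}$-correct for both primes.

Consider a $p$-counter of step $p^m$ in some row, with $m\le n$. Correctness and \eqref{E:fit} for $j=0$ give $d_p(s)=d_p(s+a)$ whenever $p^2$ divides neither $s$ nor $s+a$. If $p^2\nmid a$, the choice $s=a$ contradicts \eqref{E:scale}. Hence $p^2\mid a$, that is, \emph{the counter has value $s$ on reaching position $p^ms$}.

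In particular the fast counters have value $1$ at position $1$, so $e(1)=t_0$ by (C2). Next let $k=3^{m_3}5^{m_5}$ with $0\le m_3,m_5<n$. All the tests in row $k$ contain the same tiling $\theta$ of $\set{0,1}^2$. Let $\mu,\nu\in\set{0,1}$ and $i=3^\mu5^\nu k$. In row $k$ both slow counters read position $i$, with values $i/3^{m_3}$ and $i/5^{m_5}$. These are nonzero modulo $9$ and $25$, with valuations $\mu$ and $\nu$ respectively. By (C3),
\[
e(3^{m_3+\mu}5^{m_5+\nu})=\theta(\mu,\nu)\,.
\]
So the map $(m,m')\mapsto e(3^m5^{m'})$ is a tiling on each $2\times2$ square of $\set{0,\dots,n}^2$, and hence a seeded tiling of $\set{0,\dots,n}^2$. As $n$ is arbitrary, K\H{o}nig's lemma gives a seeded tiling of $\N^2$.
\end{proof}

By Lemmas~\ref{L:complete}, \ref{L:compact}, and~\ref{L:sound}, the semigroup $\genp{\cA}$ is infinite if and only if $\N^2$ has a seeded tiling. The automaton $\cA$ is computable from $(T,t_0)$, so Lemma~\ref{L:seed} yields the main result.

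\begin{theorem}[Gillibert]\label{T:main}
No algorithm decides, given a Mealy automaton, whether the semigroup that it generates is finite.
\end{theorem}

The same three lemmas prove the tiling theorem from which \cite{G14} starts, and therefore also Berger's theorem.

\begin{corollary}[Kari]\label{C:Kari}
No algorithm decides whether a finite tile set tiles $\Z^2$, even among the sets in which no two tiles share both their north color and their west color.
\end{corollary}

\begin{proof}
Take one tile $(\gamma,\sigma(c,\gamma),\delta(c,\gamma),c)$ for each $(c,\gamma)\in A\times\Sigma$ with $\sigma(c,\gamma)\ne\bot$. This set has the stated property, and its tilings of $\Z^2$ are the diagrams, with rows numbered downwards. By Lemmas~\ref{L:complete}, \ref{L:compact}, and~\ref{L:sound}, a diagram exists if and only if $\N^2$ has a seeded tiling by $T$. Now apply Lemma~\ref{L:seed}.
\end{proof}

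\begin{remark}
The reduction in \cite{G14} also shows that Theorem~\ref{T:main} holds for reset automata, and that one cannot decide whether an element of an automaton semigroup is a power of another. Corollary~\ref{C:Kari} is the only undecidability result used there, so these two statements are likewise obtained without Robinson's tiles.
\end{remark}

\end{document}
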